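\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\GG}{\mathsf G}
\newcommand{\Psf}{\mathsf P}
\newcommand{\Ksf}{\mathsf K}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Gc}{\mathcal G}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Pb}{\mathbb P}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{Patterson--Sullivan measures without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

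\begin{abstract}
We prove a Hopf--Tsuji--Sullivan theorem on the Furstenberg boundary for Zariski dense discrete subgroups which are acylindrically hyperbolic as abstract groups. No regularity or transversality is assumed, and the linear form is arbitrary. If the critical Poincar\'e series diverges at least as fast as a power of the logarithm along some sequence, then there is a unique conformal measure, it is carried by the conical limit set, and the action on pairs of flags is conservative and ergodic. For $\Psf_\Delta$-divergent groups the first power of the logarithm suffices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a discrete group of isometries of hyperbolic space, divergence of the Poincar\'e series at the critical exponent has strong consequences. The Patterson--Sullivan measure is unique, almost every limit point is conical, and the group acts ergodically on pairs of limit points. Canary, Zhang and Zimmer \cite[Thm.~1.4]{CZZ} extended this Hopf--Tsuji--Sullivan dichotomy to higher rank under two hypotheses: the group is $\Psf_\theta$-transverse, and the linear form defining the Poincar\'e series lies in $\mfa_\theta^*$. These hypotheses ensure that intersecting shadows are essentially nested. Without them, shadows are boxes of varying shapes which may cross each other.

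In this paper we remove both hypotheses, at the cost of a logarithmic loss in the rate of divergence. Besides Zariski density, we assume only that the abstract group is acylindrically hyperbolic. This holds for non-elementary hyperbolic and relatively hyperbolic groups, for non-abelian free groups of any rank, and for all non-elementary transverse groups, since these are convergence groups \cite{Sun}. We place no condition on the limit set, which may be the whole flag manifold.

Let $\GG$ be a connected semisimple real Lie group with trivial center and no compact factors. Let $\mfa$ be a Cartan subspace, $\Delta\subset\mfa^*$ the set of simple restricted roots, $\iota$ the opposition involution and $\Fc=\GG/\Psf$ the Furstenberg boundary. We write $\kappa:\GG\to\mfa^+$ for the Cartan projection and $B:\GG\times\Fc\to\mfa$ for the Iwasawa cocycle. We set $\gap(g)=\min_{\alpha\in\Delta}\alpha(\kappa(g))$. A subgroup is \emph{$\Psf_\Delta$-divergent} if $\gap$ tends to infinity along every sequence of distinct elements.

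\begin{definition}
Let $\Gamma\subset\GG$ be discrete and $\phi\in\mfa^*$. A probability measure $\mu$ on $\Fc$ is \emph{$\phi$-conformal} if
\[
\mu(\gamma E)=\int_E e^{-\phi(B(\gamma,x))}\,d\mu(x)
\]
for all $\gamma\in\Gamma$ and all Borel sets $E$. A flag $x$ lies in the \emph{conical limit set} $\Lambda^{\rm con}(\Gamma)$ if there are $\gamma_n\in\Gamma$ such that $\gap(\gamma_n)\to\infty$ and $B(\gamma_n,\gamma_n^{-1}x)-\kappa(\gamma_n)$ is bounded.
\end{definition}

The dimension of the measure is absorbed into $\phi$. We set $\bar\phi=\phi\circ\iota$, and we let $\Fc^{(2)}$ denote the set of transverse pairs of flags.

An acylindrically hyperbolic group has a generating set, possibly infinite, whose Cayley graph is hyperbolic with a non-elementary acylindrical action \cite{Osin}. We fix such a set, let $|\cdot|$ be its word length, and consider the partial sums
\[
Q_N=\sum_{\gamma\in\Gamma,\ |\gamma|\le N}e^{-\phi(\kappa(\gamma))}
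\]
of the Poincar\'e series. They are unchanged when $\phi$ is replaced by $\bar\phi$.

\begin{theorem}[see Propositions \ref{prop:upper}, \ref{prop:exist}, \ref{prop:unique} and \ref{prop:ergodic}]\label{thm:main}
Suppose $\Gamma\subset\GG$ is Zariski dense, discrete and acylindrically hyperbolic, $\phi\in\mfa^*$, and $Q_N=e^{o(N)}$. (The last condition is automatic if a $\phi$-conformal measure exists.) There is $A\ge1$, with $A=1$ if $\Gamma$ is $\Psf_\Delta$-divergent, such that the following hold.
\begin{itemize}
\item If
\begin{equation}\label{eq:div}
\limsup_{N\to\infty}\frac{Q_N}{(\log N)^A}>0,
\end{equation}
then there is exactly one $\phi$-conformal measure $\mu$ and exactly one $\bar\phi$-conformal measure $\bar\mu$ on $\Fc$. Moreover:
\begin{enumerate}
\item Both measures are carried by $\Lambda^{\rm con}(\Gamma)$ and vanish on proper algebraic subsets.
\item $\Gamma$ acts conservatively on $(\Fc^{(2)},\bar\mu\otimes\mu)$.
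\item $\Gamma$ acts ergodically on $(\Fc^{(2)},\bar\mu\otimes\mu)$.
\item $\Gamma$ acts ergodically on $(\Fc,\mu)$.
\end{enumerate}
\item If $Q_N$ is bounded, then $\Lambda^{\rm con}(\Gamma)$ is null for every $\phi$-conformal measure.
\end{itemize}
\end{theorem}

If $\Gamma$ is finitely generated, it is enough to verify \eqref{eq:div} for the word length of a finite generating set, since a multiple of that length dominates $|\cdot|$.

For a $\Psf_\theta$-Anosov group, Theorem \ref{thm:main} enlarges the range of linear forms from $\mfa_\theta^*$ to $\mfa^*$. For such a group $\phi\circ\kappa$ is comparable to word length whenever $\phi$ is positive on the Benoist limit cone, so we obtain the following.

\begin{corollary}
Suppose $\Gamma\subset\GG$ is Zariski dense and $\Psf_\theta$-Anosov for some non-empty $\theta\subset\Delta$. Let $\phi\in\mfa^*$ be positive on the limit cone minus the origin, and normalized to have critical exponent $1$. There is $A\geq 1$ such that, if
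\[
\limsup_{T\to\infty}\ (\log T)^{-A}\sum_{\phi(\kappa(\gamma))\le T}e^{-\phi(\kappa(\gamma))}>0,
\]
then there is a unique $\phi$-conformal measure on $\Fc$, and \textup{(1)--(4)} hold.
\end{corollary}

\begin{remark}
One would like to replace \eqref{eq:div} by $Q_N\to\infty$. We have neither proved nor disproved this. In particular, Theorem \ref{thm:main} does not recover the slowly divergent case of \cite{CZZ}. We also do not prove non-ergodicity in the convergent case. Two other limitations are unavoidable, as examples in $\mathsf{PSL}(2,\mathbb R)^2$ show.
\begin{enumerate}
\item Acylindrical hyperbolicity cannot simply be dropped. Take the product of a cocompact lattice and a Schottky group, and $\phi=\alpha_1+2\alpha_2$. The sums over word balls grow linearly. However, every orbit in the domain of discontinuity of the Schottky group carries a measure whose product with Lebesgue measure is $\phi$-conformal.
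\item For general conformal measures, convergence does not imply dissipativity. Let $g=(g_1,g_2)$ be a non-trivial element of a free $\Psf_\Delta$-Anosov group, and let $x=(g_1^+,g_2^-)$ and $y=(g_1^-,g_2^+)$. If $\phi$ has large positive coefficients and $\phi(B(g,x))=0$, then $\Gamma x$ and $\Gamma y$ carry conformal measures. Their product has an atom at $(y,x)$, whose stabilizer is infinite.
\end{enumerate}
\end{remark}

\subsection{The framework for the proofs}
We first replace $\Gamma$ by a free subsemigroup which has finitely many two-sided translates covering $\Gamma$. We then lift conformal measures to the space of pairs consisting of a word and a flag. The shadows containing such a pair are indexed by prefixes of the word, so they are totally ordered. Each simple root gives a second order, by height in the Weyl chamber. Crossings occur when these orders disagree.

To compare two prefixes, we compare each of them with a dyadic midpoint between them. The key observation, Lemma \ref{lem:level}, is that if a prefix lies on the wrong side of a midpoint, then resampling its past or its future usually places it at the same height as the midpoint. Few prefixes share a height, and a word of length $N$ has only about $\log N$ dyadic scales. After discarding a set of small measure, a shadow therefore crosses only polylogarithmically many others at each point. This is the source of the logarithm.

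\subsection*{Historical remarks}
\begin{enumerate}
\item Conformal measures on flag manifolds were constructed by Quint \cite{Quint}. Lee and Oh \cite{LO} proved a dichotomy for $\Psf_\Delta$-Anosov groups. Burger, Landesberg, Lee and Oh \cite{BLLO} treat general Zariski dense groups, but their dichotomy concerns a fixed direction and a directional Poincar\'e series.
\item Kim, Oh and Wang \cite{KOW} removed the assumption in \cite{CZZ} that the measures are supported on the limit set, for Zariski dense transverse groups. Blayac, Canary, Zhu and Zimmer \cite{BCZZ} extended the dichotomy to expanding cocycles of convergence groups which admit a Gromov product. Kim and Zimmer \cite{KZ} lifted it to the Furstenberg boundary for $\Psf_\theta$-transverse groups and $\phi\in\mfa_\theta^*$.
\item Our estimate for non-crossing pairs is the usual second moment computation, as in \cite[\S9]{CZZ}. Dyadic midpoints are familiar from the Rademacher--Menshov inequality. The free semigroup is built from the strong projection axioms of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}, and its covering property is a form of Yang's extension lemma \cite{Yang}. The proof of ergodicity adapts the Hopf argument.
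\end{enumerate}

\section{Background and notation}

For the rest of the paper, $\Gamma\subset\GG$ is Zariski dense, discrete and acylindrically hyperbolic, $\phi\in\mfa^*$, and
\[
r=\#\Delta,\qquad w(\gamma)=e^{-\phi(\kappa(\gamma))}.
\]
The letter $C$ denotes a constant which may change from line to line.

\subsection{Flags}
Let $\Ksf$ be the maximal compact subgroup. For $g=ke^{\kappa(g)}k'$ with $k,k'\in\Ksf$, set $U(g)=k\Psf$. Let $y_0$ be the standard flag opposite to $\Psf$.

We use the Tits representations, see \cite[Ch.~6]{BQ}. For each $\alpha\in\Delta$ there is a proximal irreducible representation $V_\alpha$ whose highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$. It has a $\Ksf$-invariant inner product for which the weight spaces are orthogonal. Let $v$ be a unit highest weight vector, and let $W\neq0$ be the weight space of $\chi_\alpha-\alpha$. Then $\mathbb Rv\oplus W$ is $\Psf$-invariant. For $k\in\Ksf$ set
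\[
v_{k\Psf}=kv,\qquad W_{k\Psf}=kW,\qquad u_{ky_0}=\langle kv,\cdot\rangle .
\]
We suppress $\alpha$ from this notation. The vectors $v_x$ and covectors $u_y$ are defined up to sign, and $u_{gy}$ is proportional to $u_y\circ g^{-1}$. In $V_\alpha$ we have
\[
\chi_\alpha(B(g,x))=\log\norm{gv_x},\qquad \chi_\alpha(\kappa(g))=\log\norm g .
\]
The flags $y$ and $x$ are transverse exactly when $\Theta(y,x):=\min_\alpha|u_y(v_x)|$ is positive. We say that $g$ is \emph{$\epsilon$-adapted} to $\eta\in\Fc$ if $\norm{u_\eta\circ g}\ge\epsilon\norm g$ in every $V_\alpha$.

\begin{lemma}\label{lem:linear}\
\begin{enumerate}
\item If $g$ is $\epsilon$-adapted to $\eta$ and $\Theta(g^{-1}\eta,x)\ge\epsilon'$, then $\norm{gv_x}\ge\epsilon\epsilon'\norm g$ in every $V_\alpha$. Hence $\norm{B(g,x)-\kappa(g)}\le C|\log(\epsilon\epsilon')|$.
\item If $\Theta(y,x)\ge\epsilon$ and $\Theta(gy,gx)\ge\epsilon$, then $\kappa(g)$ is within $C(\epsilon)$ of the Weyl group orbit of $B(g,x)$.
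\item Suppose $\gap(g_n)\to\infty$. If $B(g_n,x_n)-\kappa(g_n)$ is bounded, then $d(g_nx_n,U(g_n))\to0$. If $g_n$ is $\epsilon$-adapted to $\eta_n$, then $d(g_n^{-1}\eta_n,U(g_n^{-1}))\to0$. For fixed $h\in\GG$,
\[
d(U(hg_n),hU(g_n))\to0,\qquad \kappa(hg_n)-\kappa(g_n)-B(h,U(g_n))\to0 .
\]
\item There is $\epsilon_0>0$ such that for each $g$, the following holds for a set of flags $\eta$ of $\Ksf$-invariant probability at least $1/2$: both $g$ and $g^{-1}$ are $\epsilon_0$-adapted to $\eta$, and $\norm{gv_\eta}\ge\epsilon_0\norm g$ in every $V_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $\norm{gv_x}\ge|u_\eta(gv_x)|$. For (2), the pairs with $\Theta\ge\epsilon$ form a compact subset of the homogeneous space $\Fc^{(2)}$. Hence $g=be^Hb'$ with $H\in\mfa$ and $b,b'$ in a compact set, and $H-B(g,x)$ is bounded. Parts (3) and (4) follow from the singular value decomposition in each $V_\alpha$; the last limit in (3) is \cite[Lem.~6.6]{Quint}.
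\end{proof}

\subsection{Diffuse measures}
Let $\tau,\epsilon\in(0,1)$. A probability measure on $\Fc$ is \emph{$(\tau,\epsilon)$-diffuse} if it gives mass at most $\tau$ to each of the sets
\[
\{x:|u(v_x)|<\epsilon\norm u\},\quad \{x:|u_x(v')|<\epsilon\norm{v'}\},\quad
\{x:\norm{(u_y\wedge u)|_{v_x\wedge W_x}}<\epsilon\norm{u_y\wedge u}\},
\]
where $\alpha\in\Delta$, $u\in V_\alpha^*$, $v'\in V_\alpha$ and $y\in\Fc$.

\begin{lemma}\label{lem:diffuse}
Let $\nu$ be a probability measure on $\Fc$ which vanishes on proper algebraic subsets, and let $\tau\in(0,1)$. For some $\epsilon>0$, every probability measure in some weak-$*$ neighborhood of $\nu$ is $(\tau,\epsilon)$-diffuse. Given a proper algebraic subset $Z$, we may also require these measures to give mass at most $\tau$ to every $\GG$-translate of $Z$.
\end{lemma}

\begin{proof}
Consider a compact family of non-negative continuous functions on $\Fc$ whose zero sets are $\nu$-null. If $F_n\to F$ in this family, $\nu_n\to\nu$ and $\epsilon_n\to0$, then
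\[
\limsup\nu_n\{F_n<\epsilon_n\}\le\nu\{F=0\}=0.
\]
Apply this to the three families in the definition, with $u,v'$ of norm one and with $u\perp u_y$ in the third. For the last assertion, apply it to the normalized translates of a homogeneous polynomial which vanishes on $Z$ but not on $\Fc$, in an equivariant projective embedding.

It remains to check that none of these functions vanishes identically. For the first two families this is irreducibility. For the third, take $y=y_0$ and let $\mathsf N^-$ be the unipotent radical of its stabilizer. If the function vanishes on $\mathsf N^-\Psf$, then $u$ vanishes on $\mathsf N^-W$. The Lie algebra of $\mathsf N^-$ is generated by the root spaces $\mathfrak g_{-\alpha'}$ with $\alpha'\in\Delta$, and $\mathfrak g_{-\alpha'}v=0$ for $\alpha'\ne\alpha$. So $\mathsf N^-W$ spans $\ker u_{y_0}$. Thus $u$ is proportional to $u_{y_0}$, a contradiction.
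\end{proof}

\subsection{Random products}
We use the following classical results of Guivarc'h--Raugi, Le Page and Goldsheid--Margulis, see \cite{GM} and \cite[Ch.~10, 13 and 14]{BQ}.

\begin{theorem}\label{thm:rw}
Let $\beta$ be a finitely supported probability measure on $\GG$ whose support generates a Zariski dense semigroup, and let $g$ have law $\beta^{*m}$.
\begin{enumerate}
\item As $m\to\infty$, the laws of $gx$ and of $g^{-1}x$ converge, uniformly in $x\in\Fc$, to two measures which do not depend on $x$ and vanish on proper algebraic subsets.
\item There is $\lambda>0$ with the following property. For each $\epsilon>0$ there are $c,C>0$ such that, for all $x\in\Fc$, $\alpha\in\Delta$ and unit vectors $u\in V_\alpha^*$, $v'\in V_\alpha$, each of the events
\[
|u(v_{gx})|<e^{-\epsilon m},\qquad |u_{g^{-1}x}(v')|<e^{-\epsilon m},\qquad \alpha(B(g,x))<\lambda m
\]
has probability at most $Ce^{-cm}$.
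\end{enumerate}
\end{theorem}

\section{A free subsemigroup}

This section contains our only use of acylindrical hyperbolicity.

\begin{proposition}\label{prop:free}
There are subsets $\Ac,\Cc^+,\Cc^-\subset\Gamma$, with $\#\Ac\ge2$, such that $\Ac$ freely generates a monoid $\Sigma$ and the following hold. Here $\ell(p)$ is the number of letters of $p\in\Sigma$.
\begin{enumerate}
\item The sets $a\Cc^+$, $a\in\Ac$, are disjoint subsets of $\Cc^+$. The sets $a^{-1}\Cc^-$ are disjoint subsets of $\Cc^-$.
\item $ab(\Gamma\setminus\Cc^-)\subset\Cc^+$ for all $a,b\in\Ac$.
\item There is a finite set $F\subset\Gamma$ such that, for every $\gamma\in\Gamma$, the set $F\gamma F$ contains some $p\in\Sigma$ with $\ell(p)\le|\gamma|+C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Gamma$ is Zariski dense and $\GG$ has trivial center, $\Gamma$ has no non-trivial finite normal subgroup. So it contains a loxodromic element $f$ of the Cayley graph whose maximal elementary subgroup is $E=\langle f\rangle$, see \cite[Lem.~5.6]{Hull}.

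The nearest point projections between the left cosets of $E$ satisfy the projection axioms of \cite{BBF}. By \cite[Thm.~4.1]{BBFS}, the projection distances can be changed equivariantly, by a bounded amount, into functions $d_Y(X,Z)$, defined for cosets $X,Z\ne Y$, with the following properties. They are symmetric in $X,Z$ and satisfy the triangle inequality. For some $\vartheta>0$ we have $d_Y(X,X)\le\vartheta$ and
\begin{equation}\label{eq:SP}
d_Y(X,Z)>\vartheta\ \Longrightarrow\ X\sim_Z Y,
\end{equation}
where $X\sim_ZY$ means that $d_Z(X,\cdot)=d_Z(Y,\cdot)$.

Cosets in one $\sim_E$-class have uniformly close projections to $E$, so $E$ acts freely on the set of classes. We can therefore choose an integer-valued function $\pi$ on the cosets other than $E$ which is constant on classes, satisfies $\pi(fX)=\pi(X)+1$, and is such that $f^{\pi(X)}$ is uniformly close to the projection of $X$. Fix a large $K>2\vartheta$. Then fix $D\in\mathbb N$ such that $\pi(Z)-\pi(X)\ge D$ implies $d_E(X,Z)>K$. Set
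\[
\Cc^+=\{\gamma\notin E:\pi(\gamma E)=D\},\quad \Cc^-=\{\gamma\notin E:\pi(\gamma E)=0\},\quad
\Sigma^+=\Cc^+\cap(\Cc^-)^{-1}.
\]
The set $\Sigma^+$ meets every double coset $E\gamma E\neq E$, so it is non-empty. By \eqref{eq:SP}, for $s\in\Sigma^+$ and $\gamma\notin E$,
\begin{equation}\label{eq:pp}
d_E(s^{-1}E,\gamma E)>\vartheta\Rightarrow s\gamma\in\Cc^+,\qquad
d_E(sE,\gamma E)>\vartheta\Rightarrow s^{-1}\gamma\in\Cc^-.
\end{equation}
In particular $s\Cc^+\subset\Cc^+$ and $s^{-1}\Cc^-\subset\Cc^-$, so $\Sigma^+$ is a semigroup disjoint from $E$.

Suppose $\gamma=s_1\cdots s_n$ with $s_i\in\Sigma^+$. The cosets $Y_i=s_1\cdots s_iE$, $0<i<n$, are distinct and satisfy $d_{Y_i}(E,\gamma E)>K$. A geodesic from $1$ to $\gamma$ thus has a segment of length $K-O(1)$ in a fixed neighborhood of each $Y_i$. These neighborhoods have uniformly bounded pairwise intersections. If $K$ was chosen large enough, it follows that $n\le|\gamma|+1$. Hence $\Sigma^+$ is generated by the set $\Ac$ of its indecomposable elements. Let $\Sigma=\Sigma^+\cup\{1\}$.

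To prove (1), suppose $\gamma\in a\Cc^+\cap b\Cc^+$ with $a,b\in\Ac$. If $b=af^n$, then $0=\pi(b^{-1}E)=-n$, so $a=b$. Otherwise $aE\ne bE$. Since $d_{bE}(E,\gamma E)>2\vartheta$, one of $d_{bE}(E,aE)$ and $d_{bE}(aE,\gamma E)$ exceeds $\vartheta$. In the first case $E\sim_{aE}bE$, so $a^{-1}b\in\Cc^-$ and $d_{aE}(bE,\gamma E)>\vartheta$. Then $\gamma E\sim_{bE}aE$, so $b^{-1}a\in\Cc^+$. Thus $b^{-1}a\in\Sigma^+$ and $a$ is decomposable. In the second case the same reasoning gives $a^{-1}b\in\Sigma^+$. Both cases are impossible. The statement for $\Cc^-$ is symmetric. Freeness follows from (1), since $1\notin\Sigma^+$.

If $a\in\Ac$, then $afa\in\Sigma^+$ by \eqref{eq:pp}. It is not a power of $a$, since no power of $a$ equals $f$. So $\#\Ac\ge2$.

To prove (2), let $\gamma\notin\Cc^-$. If $b\gamma\in E$, then $ab\gamma\in aE\subset\Cc^+$. Otherwise \eqref{eq:pp} gives $d_E(bE,b\gamma E)\le\vartheta$. Hence $d_E(a^{-1}E,b\gamma E)>\vartheta$ and $ab\gamma\in\Cc^+$.

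To prove (3), fix $a\in\Ac$ and three distinct two-letter words $c_1,c_2,c_3$. Put $p_{ij}=a^2c_i\gamma c_ja^2$. By (1) and (2), for each $j$ there is at most one $i$ with $p_{ij}\notin\Cc^+$. Likewise, for each $i$ there is at most one $j$ with $p_{ij}^{-1}\notin\Cc^-$. So one of the nine elements $p_{ij}$ lies in $\Sigma^+$.
\end{proof}

Replacing $(\Ac,\Cc^+,\Cc^-,\phi)$ by $(\Ac^{-1},\Cc^-,\Cc^+,\bar\phi)$ preserves these properties. We call this \emph{reversal}.

By (3), $\Sigma$ is Zariski dense, so it contains a finitely generated Zariski dense subsemigroup. We fix $\beta$ as in Theorem \ref{thm:rw}, supported on words of $\Sigma$ with at most $\ell_0$ letters. Set
\[
R_N=\sum_{p\in\Sigma,\ \ell(p)\le N}w(p).
\]
Multiplication by elements of $F$ changes $\kappa$ by a bounded amount, so (3) gives
\begin{equation}\label{eq:QR}
Q_N\le CR_{N+C}.
\end{equation}

\subsection{Lifting conformal measures}\label{sec:lift}
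Let $\Omega$ be the space of finite and infinite words in $\Ac$. Then $\Sigma$ acts on $\Omega\times\Fc$ by $p(\omega,x)=(p\omega,px)$. Let $[p]\subset\Omega$ be the set of words with prefix $p$.

Since $\Gamma$ is discrete and $\Psf$ is amenable, there are continuous maps $m_n:\Fc\to{\rm Prob}(\Gamma)$ with $\sup_x\norm{\gamma m_n(x)-m_n(\gamma x)}_1\to0$ for every $\gamma\in\Gamma$, see \cite[Thm.~5.4.1]{BO}. Let $\mu$ be $\phi$-conformal. Take weak-$*$ limits in $L^\infty(\mu)$ along a subsequence. This gives finitely additive probability measures $\mm_x$ on the countable algebra generated by the left translates of $\Cc^\pm$. They are defined for $x$ in an invariant conull set, and $\mm_{\gamma x}=\gamma\mm_x$.

By Proposition \ref{prop:free}(1), there is a measure $\hat\mu$ on $\Omega\times\Fc$ with
\[
\hat\mu([p]\times E)=\int_E\mm_x(p\Cc^+)\,d\mu(x).
\]
Here the finite word $p$ receives the mass which is not passed on to the sets $[pa]$. By parts (1) and (2) of that proposition, finitely many left translates of $\Cc^+$ cover $\Gamma$, so $\hat\mu\ne0$. The projection of $\hat\mu$ to $\Fc$ is at most $\mu$. For $p\in\Sigma$ and Borel $E\subset\Omega\times\Fc$,
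\begin{equation}\label{eq:lift}
\hat\mu(pE)=\int_Ee^{-\phi(B(p,x))}\,d\hat\mu(\omega,x).
\end{equation}

\begin{proposition}\label{prop:upper}
Suppose $\mu$ is $\phi$-conformal. Then $\sum_{\ell(p)=n}w(p)\le C$ for all $n$, and hence $Q_N=O(N)$. If $Q_N$ is bounded, then $\mu(\Lambda^{\rm con}(\Gamma))=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:lift}, $\beta^{*m}*\hat\mu\le C(m)\hat\mu$. By Theorem \ref{thm:rw} and Lemma \ref{lem:diffuse}, for some $m$ and $\epsilon$ the normalized projection of this measure to $\Fc$ is $(1/(2r),\epsilon)$-diffuse. So for each $p$, on half of its mass we have $\norm{pv_x}\ge\epsilon\norm p$ in every $V_\alpha$. Thus $w(p)\le C\hat\mu([p]\times\Fc)$, and we sum over the disjoint cylinders of length $n$.

The set of $x$ with $\norm{B(\gamma,\gamma^{-1}x)-\kappa(\gamma)}\le H$ has $\mu$-measure at most $C(H)w(\gamma)$. The last assertion follows from the Borel--Cantelli lemma.
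\end{proof}

\section{Heights and dyadic centers}

Fix $\alpha\in\Delta$. For $x\in\Fc$ and $u\in V_\alpha^*$ with $u(v_x)\ne0$, let $s_x(u)=u|_{W_x}/u(v_x)$. For $y$ transverse to $x$ and $\zeta\in\Fc$, define
\begin{equation}\label{eq:D}
D_\alpha(x;y,\zeta)=\norm{s_x(u_\zeta)-s_x(u_y)}
=\frac{\norm{(u_y\wedge u_\zeta)|_{v_x\wedge W_x}}}{|u_y(v_x)|\,|u_\zeta(v_x)|},
\end{equation}
with value $+\infty$ if $u_\zeta(v_x)=0$. For real hyperbolic space this is, up to scale, the Euclidean distance from $y$ to $\zeta$ in a half-space model with $x$ at infinity. We have
\begin{equation}\label{eq:equiv}
D_\alpha(gx;gy,g\zeta)=e^{\alpha(B(g,x))}D_\alpha(x;y,\zeta).
\end{equation}
Indeed, $D_\alpha$ is $\Ksf$-invariant, so we may assume that $x=\Psf$ and $g=e^Hn$ with $n$ in the unipotent radical of $\Psf$. Then $s_x(u\circ g^{-1})=e^{\alpha(H)}(s_x(u)+c)$, where $c$ depends only on $n$.

Also, given $x$ and $\zeta$, there is a unit vector $v'\in V_\alpha$ such that
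\begin{equation}\label{eq:lower}
D_\alpha(x;y,\zeta)\ge|u_y(v')|\quad\text{for all $y$ transverse to $x$}.
\end{equation}
When $u_\zeta(v_x)\neq0$, take a unit vector $e\in W_x$ and normalize $e-s_x(u_\zeta)(e)v_x$, which has norm at least $1$.

\begin{lemma}\label{lem:level}
Let $\nu$ be $(\tau,\epsilon)$-diffuse, $\zeta\in\Fc$ and $T=\log(4/\epsilon^3)$. Call $(y,x)$ admissible if $\Theta(y,x)\ge\epsilon$.
\begin{enumerate}
\item Fix $x$, and suppose $D_\alpha(x;y,\zeta)<1$ for some admissible $(y,x)$. Then $|\log D_\alpha(x;y,\zeta)|\le T$ for all admissible $(y,x)$ with $y$ outside a set of $\nu$-measure at most $\tau$.
\item Fix $y$, and suppose $D_\alpha(x;y,\zeta)>1$ for some admissible $(y,x)$. Then $|\log D_\alpha(x;y,\zeta)|\le T$ for all admissible $(y,x)$ with $x$ outside a set of $\nu$-measure at most $2\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Admissibility gives $\norm{s_x(u_y)}\le1/\epsilon$. So $\norm{s_x(u_\zeta)}\le1+1/\epsilon$, and $D_\alpha\le1+2/\epsilon$ for all admissible $(y,x)$. By \eqref{eq:lower}, $D_\alpha\ge\epsilon$ outside a set of measure at most $\tau$.

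(2) Let $a=\norm{u_y\wedge u_\zeta}$. If $a<\epsilon^2/4$, then $u_\zeta$ is within $\epsilon/2$ of $\pm u_y$. Then \eqref{eq:D} gives $D_\alpha\le2a/\epsilon^2<1$ for all admissible $(y,x)$, contrary to the hypothesis. So $a\ge\epsilon^2/4$. Outside a set of measure at most $2\tau$, we have $|u_\zeta(v_x)|\ge\epsilon$ and the numerator in \eqref{eq:D} is at least $\epsilon a$. There $\epsilon^3/4\le D_\alpha\le\epsilon^{-2}$.
\end{proof}

Given a transverse pair $(\eta,\xi)$ and $p,c\in\Sigma$, define two \emph{heights}
\[
b_\alpha(p)=\alpha(B(p,p^{-1}\xi)),\qquad z_\alpha(c)=\log D_\alpha(\xi;\eta,cy_0)\in[-\infty,\infty].
\]
By \eqref{eq:equiv},
\begin{equation}\label{eq:height}
z_\alpha(c)-b_\alpha(p)=\log D_\alpha(p^{-1}\xi;p^{-1}\eta,p^{-1}cy_0).
\end{equation}

Given $N\ge2$, let $J=\lceil\log_2N\rceil$. A \emph{shift} is an integer $0\le s<2^J$. A random shift is always uniform and independent of everything else. For $0\le j\le J$, the \emph{$j$-intervals} are the intervals $[k2^j-s,(k+1)2^j-s)$ with $k\in\mathbb Z$. At most two $J$-intervals meet $[0,N]$.

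Let $p$ be a prefix of $\omega\in\Omega$ and let $1\le j\le J$. We say that $p$ is \emph{early} or \emph{late} at scale $j$ according as $\ell(p)$ lies in the first or second half of its $j$-interval. The \emph{$j$-center} of $p$ is the prefix $c$ of $\omega$ whose length is closest to the midpoint of that interval. We record two properties.
\begin{itemize}
\item[(C1)] Suppose $p,p'$ are prefixes of $\omega$ with $\ell(p)<\ell(p')$, and $j$ is minimal such that both lengths lie in one $j$-interval. Then $p$ is early and $p'$ is late at scale $j$. They have the same $j$-center $c$, and $\ell(p)<\ell(c)\le\ell(p')$.
\item[(C2)] Write $\omega=p\omega'$ and $\sigma=\ell(p)+s\bmod 2^J$. Whether $p$ is early at scale $j$ depends only on $\sigma$. If it is early, then $p^{-1}c$ depends only on $(\omega',\sigma)$. If it is late, then $p^{-1}c$ depends only on $(p,\sigma)$.
\end{itemize}

\section{Elements near the walls and existence of conformal measures}

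From now on we assume that $Q_N=e^{o(N)}$. In this section we show that elements near the walls contribute little to the Poincar\'e series. Let $R_N^H$ be the sum of $w(p)$ over all $p\in\Sigma$ with $\ell(p)\le N$ and $\gap(p)\le H$.

\begin{proposition}\label{prop:wall}
There is $A_0\ge0$ such that $R_N^H\le C(H)(\log N)^{A_0}$ for all $H>0$ and $N\ge2$.
\end{proposition}

\begin{proof}
Fix $\alpha\in\Delta$ and a non-empty finite set $S\subset\Sigma$ on which $\ell\le N$ and $\alpha\circ\kappa\le H$. We must bound $w(S)=\sum_{p\in S}w(p)$. By Lemma \ref{lem:linear}(4), at the cost of a factor $2$ we may assume that all elements of $S$ are $\epsilon_0$-adapted to one flag $\eta$.

The parameters $\epsilon>0$ and $m\in\mathbb N$ will be chosen below. Choose $t>0$ such that $t|pg|\le1$ for all $p\in S$ and all $g$ in the support of $\beta^{*m}$. Let $\mathsf L$ be the probability measure on $\Sigma$ proportional to $e^{-t|q|}w(q)$. It exists because $Q_N=e^{o(N)}$. By Lemma \ref{lem:linear}(4), there is a flag $x_0$ such that
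\begin{equation}\label{eq:q}
\norm{qv_{x_0}}\ge\epsilon_0\norm q\quad\text{in every Tits representation}
\end{equation}
with $\mathsf L$-probability at least $1/2$.

Choose $p,g,q$ independently with laws $w|_S/w(S)$, $\beta^{*m}$ and $\mathsf L$, and choose a random shift $s$. Set
\[
\omega=pgq,\qquad \xi=\omega x_0,\qquad x=qx_0,\qquad y=p^{-1}\eta .
\]
Call $(p,g,q,s)$ \emph{good} if \eqref{eq:q} and the following conditions hold.
\begin{itemize}
\item[(a)] $\Theta(y,gx)\ge e^{-\epsilon m}$ and $\alpha(B(g,x))\ge\lambda m$.
\item[(b)] At every scale where $p$ is late, its center $c$ satisfies $D_\alpha(gx;y,p^{-1}cy_0)\le e^{2\epsilon m}$.
\item[(c)] At every scale where $p$ is early and its center $c$ has $pg$ as a prefix, we have $D_\alpha(x;g^{-1}y,(pg)^{-1}cy_0)\ge e^{-\epsilon m}$.
\end{itemize}
Condition on $p,q,s$. The flags $p^{-1}cy_0$ in (b) are then determined. Those in (c) depend on $g$ only through $\ell(g)\le\ell_0m$. By \eqref{eq:D}, \eqref{eq:lower}, Theorem \ref{thm:rw}(2) and a union bound, one of (a)--(c) fails with probability at most $CJme^{-cm}$.

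By (a) and Lemma \ref{lem:linear}(1), $|b_\alpha(p)|\le H+C_1(1+\epsilon m)$, where $C_1$ depends only on $\GG$. Fix $\epsilon$ with $(C_1+2)\epsilon\le\lambda/4$. Then take $m=\lceil C_2\log J\rceil$, where $C_2$ is large and independent of $H$. For large $N$, the quadruple is good with probability at least $1/4$. Since $b_\alpha(pg)=b_\alpha(p)+\alpha(B(g,x))$, equation \eqref{eq:height} shows that, for $N\ge N(H)$, a good quadruple satisfies
\begin{equation}\label{eq:sep}
z_\alpha(c)<\lambda m/2\ \text{ for the centers in (b)},\qquad z_\alpha(c)>\lambda m/2\ \text{ for the centers in (c)}.
\end{equation}

Now fix $\omega$ and $s$. This determines $\xi$ and all the heights. We count the good factorizations $\omega=pgq$ with $\ell(p)$ in a given $J$-interval. Let $p'$ be the longest first factor, and let $p$ be another one. By (C1) and \eqref{eq:sep}, the center separating them has length between $\ell(p)$ and $\ell(p)+\ell_0m$. Since $p'$ has at most $J$ centers, there are $O(Jm)$ choices for $p$. Each of them leaves $O(m)$ choices for $g$.

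For a good factorization, (a) and \eqref{eq:q} give $\norm{\omega v_{x_0}}\ge e^{-Cm}\norm p\norm q$ in every Tits representation. Hence $\norm{\kappa(\omega)-\kappa(p)-\kappa(q)}\le Cm$. So the probability of the triple $(p,g,q)$ is at most $e^{Cm}\mathsf L(\omega)/w(S)$. Summing over $\omega$ and averaging over $s$ gives
\[
\frac14\le\frac{CJm^2e^{Cm}}{w(S)}.
\]
These constants do not depend on $H$, and the proposition follows.
\end{proof}

If $\Gamma$ is $\Psf_\Delta$-divergent, we take $A_0=0$ and set $A=1$. Otherwise we set $A=A_0+r$.

\begin{proposition}\label{prop:exist}
If \eqref{eq:div} holds, then there exist a $\phi$-conformal measure and a $\bar\phi$-conformal measure.
\end{proposition}

\begin{proof}
We follow Patterson's construction. Put the weight $e^{-|\gamma|/N}w(\gamma)$ on $\gamma\in\Gamma$. The total weight is finite and at least $Q_N/e$. By Propositions \ref{prop:free}(3) and \ref{prop:wall}, the elements with $\gap\le H$ have total weight $O((\log N)^{A_0})$. So along a sequence realizing \eqref{eq:div}, $\gap$ tends to infinity in probability for the normalized weights.

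Push the normalized weights forward by $U$ and take a weak-$*$ limit. For fixed $h\in\Gamma$ we have $\big||h\gamma|-|\gamma|\big|/N\to0$ uniformly in $\gamma$. Lemma \ref{lem:linear}(3) then shows that the limit is $\phi$-conformal. The same argument applies to $\bar\phi$.
\end{proof}

\section{Bounding the overlap of shadows}

The following estimate replaces the nesting of shadows.

\begin{proposition}\label{prop:overlap}
There is $c_0=c_0(r)$ with the following property. Let $\mu$ be $\phi$-conformal, let $\tau,\epsilon\in(0,1)$ and let $C_0\ge1$. Suppose $N\ge2$, $\eta\in\Fc$, and $p\in\Sigma$ and $\hat x=(\omega',x)\in\Omega\times\Fc$ are independent random variables such that:
\begin{itemize}
\item[(a)] $\ell(p)\le N$ and $p$ is $C_0^{-1}$-adapted to $\eta$;
\item[(b)] the law of $p$ is at most $C_0w/R_N$, and the law of $\hat x$ is at most $C_0\hat\mu$;
\item[(c)] the laws of $p^{-1}\eta$ and of $x$ are $(\tau,\epsilon)$-diffuse.
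\end{itemize}
Then for every Borel set $E\subset\Omega\times\Fc$,
\[
\Pb(p\hat x\in E)\le C\left(1+\frac{(\log N)^A}{R_N}\right)\hat\mu(E)+c_0\tau,
\]
where $C$ depends on $\tau,\epsilon,C_0$, but not on $N$, $\eta$ or the two laws.
\end{proposition}

The proof occupies this section. Choose a random shift $s$, and write $\hat\xi=p\hat x=(\omega,\xi)$. A \emph{cut} of $\hat\xi$ is a prefix $q$ of $\omega$ which lies in the support of the law of $p$ and satisfies $\Theta(q^{-1}\eta,q^{-1}\xi)\ge\epsilon$. Let $\mathcal E$ be the event that $p$ is a cut. By (c), $\Pb(\mathcal E)\ge1-r\tau$.

By Lemma \ref{lem:linear}(1), every cut $q$ satisfies
\begin{equation}\label{eq:cut}
B(q,q^{-1}\xi)=\kappa(q)+O(1).
\end{equation}
We regard events as sets of triples $(p,\hat\xi,s)$. By (b), \eqref{eq:lift} and \eqref{eq:cut}, there is a function $0\le\rho\le C$ such that every event $\Gc\subset\mathcal E$ satisfies
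\begin{equation}\label{eq:dis}
\Pb(\Gc)=\frac1{2^JR_N}\sum_s\int\sum_{q:\,(q,\hat\xi,s)\in\Gc}\rho(q,\hat\xi)\,d\hat\mu(\hat\xi).
\end{equation}

Fix $(\hat\xi,s)$. For $I\subset\Delta$ and $0\le j\le J$, two cuts lie in the same \emph{$(I,j)$-block} if their lengths lie in the same $j$-interval and their heights $b_\alpha$ have the same integer part for each $\alpha\in I$. The \emph{$\Gc$-weight} of a set of cuts is the sum of $\rho(q,\hat\xi)$ over its members $q$ with $(q,\hat\xi,s)\in\Gc$.

\begin{lemma}\label{lem:induct}
Let $I\subsetneq\Delta$, $\Gc\subset\mathcal E$ and $M\ge1$. Suppose that every $(I\cup\{\alpha\},J)$-block with $\alpha\notin I$ has $\Gc$-weight at most $M$. Then there is $\Gc''\subset\Gc$ with $\Pb(\Gc\setminus\Gc'')\le10\tau$ such that every $(I,J)$-block has $\Gc''$-weight at most
\[
C(JM+J^{A_0})\ \text{ if }I\ne\emptyset,\qquad C(JM+R_N)\ \text{ if }I=\emptyset .
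\]
\end{lemma}

\begin{proof}
Let $T$ be as in Lemma \ref{lem:level} and put $L=2rJ(T+1)M/\tau^2$. Call a block \emph{heavy} if its $\Gc$-weight exceeds $L$. Let $H_j\subset\Gc$ be the event that the $(I,j)$-block of $p$ is heavy. These events increase with $j$.

Let $\alpha\notin I$, $1\le j\le J$, and let $c$ be the $j$-center of $p$. We say that $p$ is \emph{level} at $(j,\alpha)$ if $|z_\alpha(c)-b_\alpha(p)|\le T$. We say that $p$ is \emph{wrong} at $(j,\alpha)$ if it is early and $z_\alpha(c)<b_\alpha(p)$, or if it is late and $z_\alpha(c)>b_\alpha(p)$.

All the cuts in an $(I,j)$-block have the same $j$-center. Those which are level therefore lie in at most $2T+2$ of the $(I\cup\{\alpha\},J)$-blocks. By \eqref{eq:dis},
\begin{equation}\label{eq:fewlevel}
\Pb\big(H_j\cap\{p\text{ is level at }(j,\alpha)\}\big)\le(2T+2)M/L .
\end{equation}

\emph{Step 1: removing the wrong cuts from heavy blocks.}
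The variable $\sigma$ of (C2) is independent of $(p,\hat x)$. Let $\pi_j=\Pb(H_j\mid\hat x,\sigma)$. We discard the event
\[
\bigcup_j\big(H_j\cap\{\pi_j\le4\tau\}\big).
\]
Given $(\hat x,\sigma)$, this union is empty or equals $H_j$ for the largest $j$ with $\pi_j\le4\tau$. So it has probability at most $4\tau$.

Let $U_{j,\alpha}$ be the set of $(\hat x,\sigma)$ for which $p$ is early at scale $j$, $\pi_j>4\tau$, and with positive conditional probability $p$ is a cut which is wrong at $(j,\alpha)$. Condition on a point of $U_{j,\alpha}$. By (C2), the flags $x$ and $\zeta=p^{-1}cy_0$ are now fixed, while $p^{-1}\eta$ keeps its diffuse law. By \eqref{eq:height} and Lemma \ref{lem:level}(1), the conditional probability that $p$ is a cut but is not level is at most $\tau$. Hence the event in \eqref{eq:fewlevel} has conditional probability at least $2\tau$. It follows that
\[
\Pb(U_{j,\alpha})\le\frac{(T+1)M}{\tau L}=\frac{\tau}{2rJ}.
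\]
We discard all the events $U_{j,\alpha}$.

Repeat both removals for the late scales, conditioning on $(p,\sigma)$ and using Lemma \ref{lem:level}(2). Its exceptional set has measure at most $2\tau$, so the same bounds hold. After also discarding a null set, we are left with $\Gc'\subset\Gc$ such that $\Pb(\Gc\setminus\Gc')\le9\tau$ and, on $\Gc'\cap H_j$, the cut $p$ is not wrong at $(j,\alpha)$ for any $\alpha\notin I$.

\emph{Step 2: counting the remaining cuts.}
Call two cuts $q,q'$ with $\ell(q)<\ell(q')$ \emph{aligned} if they lie in the same $(I,J)$-block and $b_\alpha(q)\le b_\alpha(q')$ for all $\alpha\notin I$. Suppose that two distinct cuts in $\Gc'$ lie in one $(I,J)$-block, and that the smallest $(I,j)$-block containing both is heavy. By (C1) and Step 1,
\[
b_\alpha(q)\le z_\alpha(c)\le b_\alpha(q')\quad\text{for all }\alpha\notin I,
\]
so they are aligned. Thus, on $\Gc'$, every other $\Gc'$-cut in the $(I,J)$-block of $p$ is aligned with $p$ or lies in the largest non-heavy block containing $p$. The $\Gc'$-weight of the $(I,J)$-block of $p$ is therefore at most $L+C+Y$, where $Y$ is the sum of $\rho$ over the cuts aligned with $p$.

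Suppose that $q$ and $qh$ are aligned, and let $x'=(qh)^{-1}\xi$. Then $\alpha(B(h,x'))=b_\alpha(qh)-b_\alpha(q)\ge-1$ for all $\alpha\in\Delta$. Lemma \ref{lem:linear}(2) gives $\kappa(h)=B(h,x')+O(1)$. By \eqref{eq:cut} and the cocycle identity, $w(qh)\le Cw(q)w(h)$. If $I\ne\emptyset$, we also get $\gap(h)\le H$ for a constant $H$.

The set of $\hat\xi$ having $qh$ as a cut has $\hat\mu$-measure at most $Cw(qh)$. So by \eqref{eq:dis},
\[
\mathbb E(Y1_{\mathcal E})\le\frac C{R_N}\sum_q w(q)\sum_hw(h),
\]
where $\ell(q),\ell(h)\le N$, and $\gap(h)\le H$ if $I\neq\emptyset$. This is at most $CR_N$ if $I=\emptyset$. Otherwise it is at most $CJ^{A_0}$, by Proposition \ref{prop:wall}. Let $\Gc''$ be the part of $\Gc'$ where $Y\le\mathbb E(Y1_{\mathcal E})/\tau$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
If $q$ and $qh$ lie in one $(\Delta,J)$-block, then $\kappa(h)$ is bounded, by Lemma \ref{lem:linear}(2). Since $\Gamma$ is discrete, these blocks have bounded $\mathcal E$-weight. We apply Lemma \ref{lem:induct} by downward induction on $\#I$, taking $\Gc$ to be the intersection of the events already obtained for the sets $I\cup\{\alpha\}$. For $I\ne\emptyset$ this gives the bound $CJ^{A_0+r-\#I}$. For $I=\emptyset$ it gives an event of probability at least $1-c_0\tau$ for which all $(\emptyset,J)$-blocks have weight at most $C(J^A+R_N)$.

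If $\Gamma$ is $\Psf_\Delta$-divergent, then the $(\{\alpha\},J)$-blocks already have bounded $\mathcal E$-weight. Indeed, if $q$ and $qh$ lie in such a block, then Lemma \ref{lem:linear}(2) shows that $\gap(h)$ is bounded. A single application of Lemma \ref{lem:induct} gives the bound $C(J+R_N)$.

Each $(\hat\xi,s)$ has at most two $(\emptyset,J)$-blocks, so the proposition follows from \eqref{eq:dis}.
\end{proof}

\section{Uniqueness and the conical limit set}

We assume \eqref{eq:div} for the rest of the paper.

\begin{proposition}\label{prop:unique}
The $\phi$-conformal measure is unique and ergodic, is carried by $\Lambda^{\rm con}(\Gamma)$, and vanishes on proper algebraic subsets. The same holds for $\bar\phi$.
\end{proposition}

By \eqref{eq:QR}, there is a sequence of integers $N\to\infty$ along which $(\log N)^A/R_N$ is bounded. All limits below are taken along this sequence.

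By Lemma \ref{lem:linear}(4), there are flags $\eta_N$ and sets $S_N\subset\{p\in\Sigma:\ell(p)\le N\}$ such that $w(S_N)\ge R_N/2$ and both $p$ and $p^{-1}$ are $\epsilon_0$-adapted to $\eta_N$ for all $p\in S_N$. Let $p_N$ have law $w|_{S_N}/w(S_N)$. By Propositions \ref{prop:upper} and \ref{prop:wall}, both $\ell(p_N)$ and $\gap(p_N)$ tend to infinity in probability. Passing to a subsequence, we assume that the law of $(U(p_N^{-1}),U(p_N))$ converges to a measure $\varpi$, with marginals $\varpi^-$ and $\varpi^+$. None of these choices involves a conformal measure.

We say that a sequence of laws $\nu_N$ is \emph{$\tau$-dominated} by a finite measure $\nu$ if there is $C$ such that $\nu_N(E)\le C\nu(E)+\tau$ for all large $N$ and all Borel sets $E$. On a compact metric space this inequality passes to weak-$*$ limits.

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Let $\mu$ be any $\phi$-conformal measure and let $\tau$ be small. Let $g,g'$ have law $\beta^{*m}$ and let $\hat x_0$ have law proportional to $\hat\mu$. Take these variables and $p_N$ to be independent. Put
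\[
\hat x=(\omega',x)=g'\hat x_0,\qquad \xi_N=p_Ngx .
\]
By Theorem \ref{thm:rw}(1) and Lemma \ref{lem:diffuse}, we can fix $m$ and $\epsilon$, independently of $N$, such that $x$ and $(p_Ng)^{-1}\eta_N$ have $(\tau,\epsilon)$-diffuse laws. By Proposition \ref{prop:upper}, $R_{N+\ell_0m}\le2R_N$ for large $N$. So Proposition \ref{prop:overlap} applies to $p_Ng$ and $\hat x$, with $N+\ell_0m$ in place of $N$. Using also Lemma \ref{lem:linear}(1) and (3), we obtain two facts.
\begin{itemize}
\item[(i)] The laws of $\xi_N$ are $c_0\tau$-dominated by $\mu$.
\item[(ii)] Outside an event of probability $r\tau+o(1)$, we have $\norm{B(p_N,p_N^{-1}\xi_N)-\kappa(p_N)}\le C$ and $d(\xi_N,U(p_N))=o(1)$.
\end{itemize}
Hence $\varpi^+$ gives mass at most $(c_0+r)\tau$ to each $\mu$-null set. Since $\tau$ is arbitrary, $\varpi^+\ll\mu$. The same argument shows that $\varpi^+$ is absolutely continuous with respect to the projection of $\hat\mu$.

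In particular, no two $\phi$-conformal measures are mutually singular. If $\mu_1\ne\mu_2$ were both $\phi$-conformal, then the normalized positive and negative parts of $\mu_1-\mu_2$ would be $\phi$-conformal and mutually singular. So $\mu$ is unique. It is ergodic because its normalized restriction to any non-null invariant set is conformal.

Fix $\tau$ with $(c_0+r)\tau<1/2$, and let $C$ be the constant in (ii). By (i) and (ii), the sets
\[
\big\{\xi:\norm{B(\gamma,\gamma^{-1}\xi)-\kappa(\gamma)}\le C\text{ for some }\gamma\in\Gamma\text{ with }\gap(\gamma)\ge H\big\}
\]
have $\mu$-measure bounded below independently of $H$. Their intersection lies in $\Lambda^{\rm con}(\Gamma)$. This set is $\Gamma$-invariant, so it has full measure.

Suppose finally that some proper algebraic subset has positive measure, and take an irreducible one $Z$ of minimal dimension. Distinct translates of $Z$ meet in null sets. By ergodicity, almost every $x$ lies in exactly one $\Gamma$-translate $\Phi(x)$ of $Z$, and $\Phi$ is equivariant. By Lemma \ref{lem:diffuse}, we may choose $m$ above so that the law of $x$ gives mass at most $\tau$ to each translate. If $x'$ is an independent copy of $x$ and $\xi_N'=p_Ngx'$, then
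\[
\Pb\big(\Phi(\xi_N)=\Phi(\xi_N')\big)=\Pb\big(\Phi(x)=\Phi(x')\big)\le\tau .
\]
By (i), there are finitely many disjoint compact sets, on each of which $\Phi$ is constant, whose union contains $\xi_N$ with probability at least $1-(c_0+1)\tau$ for large $N$. By (ii), $\xi_N$ and $\xi_N'$ lie in the same one of these sets with probability at least $1-2(c_0+1+r)\tau-o(1)$. This is a contradiction for small $\tau$.

By reversal, the same statements hold for $\bar\mu$, and $\varpi^-\ll\bar\mu$.
\end{proof}

\section{Ergodicity on pairs of flags}

The following proposition completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:ergodic}
The action of $\Gamma$ on $(\Fc^{(2)},\bar\mu\otimes\mu)$ is ergodic and conservative.
\end{proposition}

Since $\mu$ and $\bar\mu$ vanish on proper algebraic subsets, we can now apply Proposition \ref{prop:overlap} without the auxiliary random products.

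\begin{lemma}\label{lem:ui}
Let $\hat x$ be independent of $p_N$, with a fixed law bounded by a multiple of $\hat\mu$. Then the laws of $p_N\hat x$ are $\tau$-dominated by $\hat\mu$ for every $\tau>0$. Moreover, $\hat\mu(\{\omega\}\times\Fc)=0$ for every $\omega\in\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear}(3), the laws of $p_N^{-1}\eta_N$ converge to $\varpi^-$. Both $\varpi^-$ and the law of the flag component of $\hat x$ vanish on proper algebraic subsets. So the first assertion follows from Lemma \ref{lem:diffuse} and Proposition \ref{prop:overlap}.

Suppose $\{\omega\}\times\Fc$ has positive measure, and let $a\ne b$ be letters. By \eqref{eq:lift}, the same is true for $a\omega$ and $b\omega$. The first assertion shows that the laws of $p_Na\omega$ and $p_Nb\omega$ are tight on the countable set $\Sigma\omega$. So for large $N$, with probability at least $1/2$, both words lie in a fixed finite set. They are distinct and have the common prefix $p_N$. This contradicts $\ell(p_N)\to\infty$.
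\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ergodic}]
By Proposition \ref{prop:unique}, $\Fc^{(2)}$ is conull in $\Fc^2$. Let $F:\Fc^2\to\{0,1\}$ be an invariant Borel function. Let $\nu$ be the normalized projection of $\hat\mu$ to $\Fc$, and let $\bar\nu$ be its counterpart under reversal. If $\mm_y$ denotes the family of Section \ref{sec:lift} for $\bar\mu$, then $\bar\nu$ is equivalent to the restriction of $\bar\mu$ to
\[
Y=\{y:\mm_y(\Cc^-)>0\}.
\]

Let $y$ and $x$ have laws $\bar\nu$ and $\nu$, with $y,x,p_N$ independent. By Lemma \ref{lem:ui} and its reversal, the laws of $(y,p_Nx)$ and of $(p_N^{-1}y,x)$ are $\tau$-dominated by $\bar\mu\otimes\mu$ for every $\tau>0$. Since $\nu$ and $\bar\nu$ vanish on proper algebraic subsets, Lemmas \ref{lem:diffuse} and \ref{lem:linear}(3) show that $d(p_Nx,U(p_N))$ and $d(p_N^{-1}y,U(p_N^{-1}))$ tend to zero in probability. So the law of $(y,p_N^{-1}y,p_Nx,x)$ converges to $\bar\nu\otimes\varpi\otimes\nu$.

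Fix $\tau$, and let $C$ be a domination constant for both sequences. Choose a continuous $F_0:\Fc^2\to[0,1]$ within $\tau/C$ of $F$ in $L^1(\bar\mu\otimes\mu)$. Since $F(y,p_Nx)=F(p_N^{-1}y,x)$, for large $N$ we have
\[
\mathbb E\,|F_0(y,p_Nx)-F_0(p_N^{-1}y,x)|\le4\tau .
\]
Pass to the limit, and use domination of the limiting laws to replace $F_0$ by $F$. This gives
\[
\iiint|F(y,\xi)-F(\eta,x)|\,d\bar\nu(y)\,d\varpi(\eta,\xi)\,d\nu(x)\le8\tau .
\]
Since $\tau$ is arbitrary, the integral vanishes. Therefore the set
\[
E=\{\xi:F(\cdot,\xi)\text{ is $\bar\mu$-almost everywhere constant on }Y\}
\]
has full $\varpi^+$-measure. Since $\varpi^+\ll\nu$, we get $\nu(E)>0$.

It remains to pass from $Y$ to all of $\Fc$. By Lemma \ref{lem:ui}, the sets $\bigcup_{\ell(p)\ge n}p(\Omega\times E)$ have $\hat\mu$-measure bounded below independently of $n$. So for a set of $(\omega,\xi)$ of positive measure, infinitely many prefixes $p$ of $\omega$ satisfy $p^{-1}\xi\in E$. For each such $p$, invariance shows that $F(\cdot,\xi)$ is almost everywhere constant on
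\[
pY=\{y:\mm_y(p\Cc^-)>0\}.
\]
By Proposition \ref{prop:free}(1), these sets increase along the prefixes of $\omega$. So $F(\cdot,\xi)$ is almost everywhere constant on their union. By Proposition \ref{prop:free}(2), the complement of the union lies, up to a null set, in
\[
Z_\omega=\{y:\mm_y(p\Cc^+)=1\text{ for every prefix $p$ of }\omega\}.
\]
The sets $Z_\omega$ are disjoint for distinct infinite words, so all but countably many of them are $\bar\mu$-null. By Lemma \ref{lem:ui}, a countable set of words is $\hat\mu$-null.

Hence the set of $\xi$ for which $F(\cdot,\xi)$ is $\bar\mu$-almost everywhere constant has positive $\mu$-measure. Both this set and the value of the constant are $\Gamma$-invariant. Since $\mu$ is ergodic, $F$ is almost everywhere constant.

Finally, an ergodic action of a countable group on a non-atomic measure space has no wandering set of positive measure, so the action is conservative.
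\end{proof}

\end{document}
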